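\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tensor}{\otimes}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathcal}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\sgn}{\mathrm{sgn}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Complexes of $k$-Connected $k$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of Vassiliev asks for the homology of the complex of $k$-uniform hypergraphs on $n$ vertices which are not $i$-connected. We solve it rationally for $i=k$ and all $n$, extending the theorem of Babson, Bj\"orner, Linusson, Shareshian and Welker, and of Turchin, on $2$-connected graphs. For $k\geq 3$ the homology occupies a number of degrees which grows linearly with $n$, and the integral homology can have torsion.
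\end{abstract}

\maketitle

\section{Introduction}

Complexes of graphs and hypergraphs with prescribed connectivity arise in resolutions of discriminants, where their homology enters the construction of invariants of knots and plane curves \cite{V1,V2}.

A \emph{$k$-graph} on an $n$-element set $V$ is a set $H$ of $k$-element subsets of $V$, called edges. Two vertices are adjacent if they lie in a common edge. For $B\subset V$ let $H-B$ be the resulting graph on $V\setminus B$. Then $H$ is \emph{$i$-connected} if $H-B$ is connected whenever $|B|<i$. The $k$-graphs which are not $i$-connected form a simplicial complex $\Delta^i_{n,k}$. The problem of finding its homology goes back to Vassiliev and was taken up in this generality in \cite{BBLSW}.

The case $i=1$ was settled for all $k$ by Bj\"orner and Welker \cite{BW}. The central result beyond it is that $\Delta^2_{n,2}$ has the homology of a wedge of $(n-2)!$ spheres of dimension $2n-5$ \cite{BBLSW,T}. For $i=2$ and general $k$ the Euler characteristic is found in \cite{BBLSW}; see also \cite{Sh} for further results on $i=2$. Jonsson \cite{J} settled the case of $3$-connected graphs. We study the diagonal $i=k$, on which, to our knowledge, the homology was known for all $n$ only when $k=2$.

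Define
\begin{equation}\label{adef}
g_j(x)=\sum_{c\geq j}\binom{c-1}{j-1}\frac{x^c}{c!}
\qquad\text{and}\qquad
\sum_{m\geq 0}a(m,j,s)\frac{x^m}{m!}=e^{-x}g_j(x)^s.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $k\geq 2$ and $n=k+\ell$ with $\ell\geq 1$. Then $\rH_d(\Delta^k_{n,k};\Q)=0$ for $d>2\ell-1$, and for $w\geq 0$
\[
\dim \rH_{2\ell-1-w}(\Delta^k_{n,k};\Q)=
\sum_{\substack{2\leq j\leq k,\ s\geq 2\\ (j-2)(s-2)=w}}\binom{n}{k-j}\frac{a(\ell+j,j,s)}{s(s-1)}
\ -\ \delta_{w,0}\,(-1)^\ell\binom{n-1}{k-2}.
\]
For $w>0$ this is non-zero if and only if some pair $(j,s)$ in the sum has $(s-1)j\leq \ell$.
\end{theorem}

The sum is finite since $a(m,j,s)=0$ for $m<sj$. For example, $\Delta^3_{n,3}$ has rational homology below its top degree $2n-7$ exactly in the degrees $2n-7-w$ with $1\leq w\leq \lfloor n/3\rfloor-2$.

We do not determine the integral homology. We do show that, in contrast with the case of graphs, these complexes need not be wedges of spheres.

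\begin{theorem}\label{torsion}
For every $k\geq 3$, the group $\rH_8(\Delta^k_{k+5,k};\Z)$ is finite of even order.
\end{theorem}

The proofs begin by removing $k$-connectivity from the problem. We adjoin to each hypergraph a set of vertices, its \emph{root}, in a way which does not change the homology. An uncrossing argument then trades the connectivity condition for a bound on the sizes of the components away from the root (Theorem \ref{reduction}). This step is valid over $\Z$. We next filter by the size of the root, a device used for trees, under the name \emph{width filtration}, by Kaufmann and Ward \cite{KW}. Rationally the graded pieces are assembled from Whitehouse modules and spaces of points on a star, and their degrees leave no room for further differentials. These two ingredients are treated first, in Section \ref{warmup}.

\subsection*{Conventions}
Chain complexes are homologically graded and signs follow the Koszul rule. A complex spanned by subsets of a finite set is graded by cardinality, and its differential deletes an element, with terms outside the given family set to zero. It is acyclic if the family is stable under adding and removing one fixed element; we then say that this element can be \emph{toggled}. To \emph{filter by} an invariant of basis elements, which the differential changes monotonically for some partial order, is to filter along a linear extension of that order. We write $\Pi_s$ for the partitions of $[s]=\{1,\dots,s\}$, with least element the discrete partition $\hat 0$. The empty space has reduced homology in degree $-1$.

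\section{Stars and Partitions.}\label{warmup}

Let $U$ be a set with $m$ elements. Define $X(j_1,\dots,j_s)$ to be the space of tuples $(x_1,\dots,x_s)$ of points of $[0,1]^U$, with pairwise disjoint supports, such that $x_a$ has at least $j_a$ coordinates equal to $1$. Thus the elements of $U$ move on a star with $s$ legs, and at least $j_a$ of them sit at the end of leg $a$. If non-empty, this is a cubical complex of dimension $r=m-\sum j_a$. The following is a version of a connectivity result of Alon, Frankl and Lov\'asz \cite{AFL}.

\begin{lemma}\label{star}
$\rH_q(X(j_1,\dots,j_s))=0$ for $q<r$.
\end{lemma}

\begin{proof}
We induct on $\sum j_a$. If this is zero the space is contractible. Otherwise say $j_s>0$, and compare $X$ with $X'=X(j_1,\dots,j_{s-1},j_s-1)$. It suffices to show that $H_\ast(X',X)$ is concentrated in degree $r+1$.

The relative complex splits according to the set $F$ of the $j_s-1$ elements at the end of leg $s$. Filter it by the supports $A_1,\dots,A_{s-1}$ of $x_1,\dots,x_{s-1}$. An element outside $F\cup\bigcup A_a$ can be toggled between the center and the interior of leg $s$. If there is no such element, the graded piece is the tensor product over $a<s$ of the complexes of subsets of $A_a$ of size at most $|A_a|-j_a$. Its homology lies in degree $\sum_{a<s}(|A_a|-j_a)=r+1$.
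\end{proof}

For $j\geq 1$ write $X_s=X(j,\dots,j)$. The group $S_s$ acts freely on its cells. The exponential generating function counting the states of one leg, with signs, is $e^{-x}\sum_{c\geq j}x^c/c!=(-1)^jg_j(-x)$, and that of the center is $e^x$. Hence
\begin{equation}\label{euler}
(-1)^{m-sj}\chi(X_s)=a(m,j,s).
\end{equation}

\begin{lemma}\label{positive}
If $s\geq 3$ and $m\geq sj$ then $a(m,j,s)>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{star} and Equation \ref{euler} every $a(m,j,2)$ is at least $-1$. It is even since $S_2$ acts freely. So $e^{-x}g_j^2$ has non-negative coefficients, and that of $x^{2j}$ is positive. Now multiply by $g_j^{s-2}$.
\end{proof}

For $\lambda\in\Pi_s$ let $\Q^\lambda$ be the space of functions on $[s]$ which are constant on the blocks of $\lambda$. If $\lambda\leq\lambda'$ then $\Q^{\lambda'}\subset\Q^\lambda$. Define a chain complex $M_\lambda$ by
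\[
(M_\lambda)_p=\bigoplus_{\lambda=\lambda_0<\dots<\lambda_p}\Q^{\lambda_p},
\]
with differential the alternating sum of the deletions of $\lambda_1,\dots,\lambda_p$. The representation in the next lemma is, up to a sign twist, the Whitehouse module \cite{RW,Su}.

\begin{lemma}\label{white}
For $s\geq 2$ the homology of $M_{\hat 0}$ lies in degree $s-2$ and has dimension $(s-2)!$. It is the sign representation if $s=2$, and does not contain the sign representation if $s\geq 3$.
\end{lemma}

\begin{proof}
Recall from \cite{St} that for $t\geq 2$ the reduced homology of the proper part of $\Pi_t$ lies in degree $t-3$, where it is $L_t=\sgn\tensor \mathrm{Lie}(t)$. This has dimension $(t-1)!$ and does not contain $\sgn$. Put $L_1=\Q$.

Use the basis of $\Q^{\lambda_p}$ given by the indicator functions of the blocks $D$, and filter by $D$. The graded piece is spanned by the chains in $\Pi_D\times\Pi_{[s]\setminus D}$ whose first projection contains the least and the greatest element, and whose second projection contains the least element. It is the relative chain complex of a product of two pairs. If $|D|\leq s-2$, the second pair consists of two contractible posets and the piece is acyclic. Otherwise its homology is $L_{|D|}$ in degree $|D|-1$. So the only homology of $M_{\hat 0}$ is that in an exact sequence
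\[
0\to H_{s-1}(M_{\hat 0})\to L_s\to \mathrm{Ind}_{S_{s-1}}^{S_s}L_{s-1}\to H_{s-2}(M_{\hat 0})\to 0.
\]

Summing the values of a function maps $M_{\hat 0}$ to the acyclic complex $C_\ast(\Pi_s,\Pi_s\setminus\hat 0)$. Following this by the projection to chains ending in the greatest element gives $s$ times the projection of $M_{\hat 0}$ to the piece $D=[s]$. So the injection $H_{s-1}(M_{\hat 0})\to L_s$ is zero. All the claims now follow from the exact sequence.
\end{proof}

\section{From Connectivity to Component Sizes.}

In this section we work over $\Z$. Fix $k\geq 2$ and $|V|=n=k+\ell$ with $\ell\geq 1$. For $B\subset V$ let $\Gamma_B$ be the simplicial complex of those $k$-graphs $H$ for which every component of $H-B$ has at most $\ell$ vertices. Note that $\Gamma_B\subset\Gamma_{B\cup z}$.

Let $\op N$ be the chain complex with basis the pairs $(H,B)$ such that $|B|\leq k-2$ and $H\in\Gamma_B$, allowing $H=\emptyset$. The degree of $(H,B)$ is $|H|+n-|B|$, and the differential deletes an edge from $H$ or adds a vertex to $B$. We call $B$ the \emph{root} and $|B|$ the \emph{width}.

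\begin{theorem}\label{reduction}
$\rH_d(\Delta^k_{n,k})\cong H_{d+2}(\op N)$ for all $d$.
\end{theorem}

For $k=2$ only $B=\emptyset$ occurs, and $\Gamma_\emptyset$ is a model for the poset of non-modular partitions studied by Sundaram \cite{Su}.

\subsection{Fragments}
Given $H$ and $A\subset V$, let $N(A)$ be the set of vertices outside $A$ which are adjacent to a vertex of $A$. Call $A$ \emph{loose} if $A\neq\emptyset$ and $|N(A)|<k$. Call it a \emph{fragment} if in addition $A\cup N(A)\neq V$. Both properties persist when edges are deleted, and $H$ is $k$-connected exactly when it has no fragment.

For $|B|<k$, call $(H,B)$ \emph{full} if $H-B$ is connected and $N(V\setminus B)=B$. In that case every vertex lies in an edge, and $(H',B')$ is full whenever $H'\supset H$ and $B'\subset B$.

\begin{lemma}\label{nonfull}
Suppose $|B|<k$ and $(H,B)$ is not full. If $Y\supset B$ meets every fragment, then $Y$ meets every loose set.
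\end{lemma}

\begin{proof}
A loose set $A$ missing $Y$ is not a fragment, so $Y\subset N(A)$ and $|Y|<k$. A component $D$ of $H-Y$ is then loose and misses $Y$, so $D\cup N(D)=V$. Thus $(H,Y)$ is full, and hence so is $(H,B)$.
\end{proof}

The next lemma uses the notion of an extreme set, which comes from connectivity augmentation \cite{WN}.

\begin{lemma}\label{uncross}
If $(H,B)$ is full, some vertex of $V\setminus B$ lies in no inclusion-minimal fragment.
\end{lemma}

\begin{proof}
For $I\subset H$ let $V(I)$ be the union of its edges, and put $\partial I=V(I)\cap V(H\setminus I)$ and $I^\circ=V(I)\setminus\partial I$. Checking one vertex at a time gives
\[
|\partial(I\setminus J)|+|\partial(J\setminus I)|\leq|\partial I|+|\partial J|.
\]
Call $I$ \emph{extreme} if $\emptyset\neq I\neq H$ and $|\partial I'|>|\partial I|$ for all $\emptyset\neq I'\subsetneq I$. By the inequality, two extreme sets are nested or disjoint.

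Say that $I$ \emph{carries} $A$ if $\emptyset\neq I\neq H$, $A\subset I^\circ$ and $|V(I)\setminus A|<k$. A fragment is carried by the set of edges meeting it. Conversely, if $I$ carries $A$ then $A$ is a fragment. Indeed $A\neq\emptyset$ since $|V(I)|\geq k$, and $N(A)\subset V(I)\setminus A$. Moreover $V(I)\neq V$, since an edge outside $I$ meets $V(I)$ only in $\partial I$, which has fewer than $k$ elements.

Let $A$ be a minimal fragment and choose a minimal $I$ carrying it. We claim that $I$ is extreme. Suppose $\emptyset\neq I'\subsetneq I$ and $|\partial I'|\leq|\partial I|$, and put $A'=A\cap I'^\circ$. Since $I'^\circ\subset I^\circ$,
\[
|V(I')\setminus A'|=|\partial I'|+|I'^\circ\setminus A|\leq|\partial I|+|I^\circ\setminus A|=|V(I)\setminus A|<k.
\]
So $I'$ carries $A'$. Then $A'=A$ by minimality of $A$, which contradicts the choice of $I$.

Now suppose the minimal fragments cover $V\setminus B$. Then so do the sets $I^\circ$ with $I$ a maximal extreme set. Distinct such $I$ share no edge, so their sets $I^\circ$ are disjoint and non-adjacent. As $H-B$ is connected, $V\setminus B\subset I^\circ$ for a single $I$. But every edge meets $V\setminus B$, so $I=H$, a contradiction.
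\end{proof}

\subsection{Components}
Let $S$ and $A$ be disjoint finite sets with $|S|<k$ and $A\neq\emptyset$. Let $W(S,A)$ be spanned by the pairs $(H,X)$, where $H$ is a $k$-graph on $S\cup A$ and $X\subset A$ meets every loose subset of $A$. The degree is $|H|+|X|$, and the differential deletes an element of $H$ or of $X$. Let $\overline W(S,A)$ be the quotient spanned by the pairs with $X=A$.

Define the \emph{type} of $H$ to be the set of pairs $(N(D),D)$, as $D$ runs over the components of $H-S$. Filter both complexes by type. Write $w(S,A)$ and $\overline w(S,A)$ for the graded pieces of the top type $\{(S,A)\}$. A non-empty intersection of a loose subset of $A$ with a component is loose, so the condition on $X$ can be checked one component at a time. Therefore the graded pieces of type $\{(S_a,A_a)\}$ are $\bigotimes_a w(S_a,A_a)$ and $\bigotimes_a\overline w(S_a,A_a)$.

\begin{lemma}\label{types}
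The projection $W(S,A)\to\overline W(S,A)$ is a quasi-isomorphism on the graded piece of each type.
\end{lemma}

\begin{proof}
If $|S\cup A|<k$ then $H=\emptyset$, all singletons are loose, and the projection is an isomorphism.

Suppose $|S\cup A|\geq k$. Every basis element has $|S\cup X|\geq k$, since otherwise $A\setminus X$ would be loose. Filter by $X$. An edge inside $S\cup X$ does not affect the neighbors of subsets of $A\setminus X$, so it can be toggled. Thus both complexes are acyclic. In a type other than the top one each $S_a\cup A_a$ is smaller than $S\cup A$, so the claim holds there by induction. It follows for the top type by the five lemma.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}
Let $\op C$ be the complex spanned by the $k$-connected $k$-graphs. The complex of all $k$-graphs is acyclic, so $\rH_d(\Delta^k_{n,k})\cong H_{d+2}(\op C)$. We join $\op C$ to $\op N$ by quasi-isomorphisms.

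\emph{Step 1: adjoining a root.} Let $J$ be the complex with generators $o,b$ in degree $0$ and $x$ in degree $1$, with $dx=b-o$. The tensor product of the complex of all $k$-graphs with $J^{\tensor V}$ has a basis of triples $(H,B,X)$, where $B$ and $X$ are disjoint subsets of $V$. Its differential deletes an edge, deletes an element of $X$, or moves an element from $X$ to $B$. Let $\op T$ be the quotient spanned by the triples for which $B\cup X$ meets every fragment of $H$.

Filter by $H$ and $B\cup X$. The pieces with $B\cup X\neq\emptyset$ are acyclic, so $H\mapsto(H,\emptyset,\emptyset)$ is a quasi-isomorphism $\op C\to\op T$.

\emph{Step 2: bounding the width.} The triples with $|B|\geq k$ span a subcomplex. It is acyclic, since for fixed $B$ and $X$ an edge inside $B$ can be toggled. Let $\op T'$ be the quotient.

\emph{Step 3: discarding full pairs.} The triples for which $(H,B)$ is not full span a subcomplex $\op T''\subset\op T'$. Filter $\op T'/\op T''$ by $(H,B)$. The condition on $X$ is that $B\cup X$ meets every minimal fragment, so the vertex given by Lemma \ref{uncross} can be toggled in $X$. Hence $\op T''\to\op T'$ is a quasi-isomorphism.

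\emph{Step 4: forgetting $X$.} Let $\op U$ be the quotient of $\op T''$ spanned by the triples with $X=V\setminus B$. Filter by $B$. By Lemma \ref{nonfull}, the graded piece of $\op T''$ is the subcomplex of $W(B,V\setminus B)$ spanned by all types but the top one. So $\op T''\to\op U$ is a quasi-isomorphism by Lemma \ref{types}. The complex $\op U$ has as basis the non-full pairs $(H,B)$ with $|B|<k$, with degree and differential as in $\op N$.

\emph{Step 5: discarding large components.} The pairs with $|B|<k$ and $H\in\Gamma_B$ are not full, and span a subcomplex $\op U'\subset\op U$. In a remaining pair, $H-B$ has a component $D$ with $|D|>\ell$. Then $|V\setminus D|<k$, so every edge meets $D$ and lies in $B\cup D$. As the pair is not full, some vertex lies in no edge. For fixed $H$ this vertex can be toggled in $B$; the bound $|B|<k$ is automatic because $B\subset V\setminus D$. So $\op U'\to\op U$ is a quasi-isomorphism.

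Finally, the pairs in $\op U'$ of width $k-1$ span an acyclic subcomplex, since for fixed $B$ an edge containing $B$ can be toggled. The quotient is $\op N$. \qed

\section{The Rational Homology.}

We now work over $\Q$ and prove Theorem \ref{main}. All roots have width at most $k-2$. For a root $B$ we write
\[
U=V\setminus B,\qquad j=k-|B|\geq 2,\qquad m=|U|=\ell+j.
\]
Let $\op G$ be defined like $\op N$, but with basis the pairs $(H,B)$ such that $H\notin\Gamma_B$. The complex of all pairs is acyclic, so Theorem \ref{reduction} gives
\begin{equation}\label{shift}
\rH_d(\Delta^k_{n,k})\cong H_{d+3}(\op G).
\end{equation}

\subsection{A model with a weight filtration}
Let $Z\subset[0,1]^V$ be the cubical complex of points with at least $k$ coordinates equal to $1$. For $Y\subset V$ let $K(Y)$ be the cellular chain complex of the part of $Z$ supported in $Y$, shifted up by one degree. Let $R(Y)$ be the free graded commutative algebra on $K(Y)$. Its differential is the derivation $\partial+\epsilon$, where $\partial$ is the cellular boundary and $\epsilon$ sends each vertex of $Z$ to $1$ and the other cells to $0$.

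If $|Y|<k$ then $R(Y)=\Q$. Otherwise $1$ is a boundary, so $R(Y)$ is acyclic. Identifying an edge with its indicator vector, the complex of $k$-graphs on $Y$ is a dg subalgebra of $R(Y)$ with the same homology.

The algebra $R(V)$ has a basis of monomials $\mu$ in the cells of $Z$. The \emph{weight} of $\mu$ is its number of factors. The \emph{trace} of a cell is the intersection of its support with $U$; it has at least two elements. Let $O(\mu,B)$ be the space of functions on the union of the traces of the factors of $\mu$ which are constant on each trace. Define
\[
\Omega(B)=\bigoplus_\mu\ \mu\tensor O(\mu,B),
\]
graded by the degree of $\mu$, with differential given by $\partial+\epsilon$ and restriction of functions. Restriction also gives commuting chain maps $\Omega(B)\to\Omega(B\cup z)$. Let $\Omega$ be the total complex, in which $\Omega(B)$ is shifted up by $m$. It is finite dimensional in each degree.

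\begin{lemma}\label{model}
$H_\ast(\Omega)\cong H_\ast(\op G)$.
\end{lemma}

\begin{proof}
Let $\Omega'\subset\Omega$ be the subcomplex in which $\mu$ is a $k$-graph. We compare it with both complexes. In each case, filtering by width reduces us to a fixed root $B$.

Let $\pi(\mu)$ be the finest partition of $U$ in which each trace lies in a block. The monomials with $\pi(\mu)\leq\pi$ span $\bigotimes_{D\in\pi}R(B\cup D)$, and the $k$-graphs among them span a quasi-isomorphic subcomplex. By induction on $\pi$ the same holds for the subquotient with $\pi(\mu)=\pi$. Since $O(\mu,B)$ depends only on $\pi(\mu)$, the inclusion $\Omega'\to\Omega$ is a quasi-isomorphism.

Next, $\Omega'(B)$ has a basis of pairs $(H,D)$, where $D$ is a component of $H-B$ with at least two vertices. If $|D|>\ell$ then $D$ is the only such component. So $\op G$ is the quotient of $\Omega'$ by the pairs with $|D|\leq\ell$. Filter these by $D$. Since $|V\setminus D|\geq k$, there is an edge inside $V\setminus D$, and it can be toggled.
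\end{proof}

\subsection{The pieces of fixed width and weight}
The differential does not increase the weight. Write $\Omega_s(B)$ for the graded piece of weight $s$, and $\Omega_{\leq 2}(B)$ for the subcomplex of weight at most $2$. Let $X_s$ be the space of Section \ref{warmup} for the present $U$ and $j$.

\begin{lemma}\label{pieces}
Fix a root $B$.
\begin{enumerate}
\item For $s\geq 3$, the homology of $\Omega_s(B)$ lies in degree $m-sj+2s-2$ and has dimension $a(m,j,s)/(s(s-1))$.
\item If $j\leq\ell$, the homology of $\Omega_{\leq 2}(B)$ lies in degree $m-2j+2$. If $j>\ell$ it is one-dimensional, in degree $1$, and is spanned by $e\tensor 1$ for any edge $e$.
\item In either case $(-1)^m\chi(\Omega_{\leq 2}(B))=a(m,j,2)/2-(-1)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\geq 2$. For a cell $c$ of $Z^s$ let $\lambda(c)\in\Pi_s$ be the finest partition such that factors in different blocks have disjoint traces. Up to a shift by $s$, the complex $\Omega_s(B)$ is the $\sgn$-isotypic part of the $S_s$-complex $\bigoplus_c c\tensor\Q^{\lambda(c)}$.

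Let $Y_\lambda\subset Z^s$ be the subcomplex of cells with $\lambda(c)\leq\lambda$. Consider the bar construction
\[
\bigoplus_{\lambda_0<\dots<\lambda_p}C_\ast(Y_{\lambda_0})\tensor\Q^{\lambda_p}.
\]
For a fixed cell $c$ it is the bar resolution of $\Q^{\lambda(c)}$, so it is equivariantly quasi-isomorphic to $\bigoplus_c c\tensor\Q^{\lambda(c)}$. Filtering by $\lambda_0$ gives the graded pieces $C_\ast(Y_\lambda)\tensor M_\lambda$, which are permuted by $S_s$.

Suppose that $a\neq b$ lie in one block of $\lambda$. The transposition $(a\,b)$ acts trivially on $M_\lambda$. It also acts trivially on $H_\ast(Y_\lambda)$. Indeed, replacing both $x_a$ and $x_b$ by their coordinatewise maximum is a self-map of $Y_\lambda$ which is linearly homotopic to the identity and is unchanged by precomposition with $(a\,b)$. So the pieces with $\lambda\neq\hat 0$ contribute no $\sgn$-isotypic homology.

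Raising the coordinates in $B$ to $1$ is an equivariant deformation retraction of $Y_{\hat 0}$ onto $X_s$. By Lemma \ref{white} we conclude that
\begin{equation}\label{formula}
H_{q+2s-2}(\Omega_s(B))\cong\big(H_q(X_s)\tensor H_{s-2}(M_{\hat 0})\tensor\sgn\big)_{S_s}.
\end{equation}

Let $s\geq 3$. By Lemma \ref{star} only $q=0$ and $q=m-sj$ can occur. If $m>sj$ then $H_0(X_s)$ is the trivial representation, which contributes nothing by Lemma \ref{white}. Since $S_s$ acts freely on the cells of $X_s$, the alternating sum over $q$ of the dimensions in Equation \ref{formula} is $\chi(X_s)(s-2)!/s!$. With Equation \ref{euler} this proves (1).

For $s=2$, Equation \ref{formula} reads $H_{q+2}(\Omega_2(B))\cong H_q(X_2/S_2)$. Also $\Omega_0(B)=0$, and $\Omega_1(B)=K(V)$ has homology $\Q$ in degree $1$ since $Z$ is contractible. If $j>\ell$ then $X_2$ is empty. If $j\leq\ell$, choose edges $e,e'$ with disjoint traces and let $\phi$ be the indicator function of the trace of $e$. The boundary of $ee'\tensor\phi$ is $\pm e\tensor 1$, so the connecting map $H_2(\Omega_2(B))\to H_1(\Omega_1(B))$ is onto. In both cases
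\[
H_{q+2}(\Omega_{\leq 2}(B))\cong\rH_q(X_2/S_2).
\]
Now (2) and (3) follow from Lemma \ref{star} and Equation \ref{euler}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The differential of $\Omega$ increases neither $j$ nor the weight $s$. So $\Omega$ is filtered by
\[
w=(j-2)\max(s-2,0).
\]
We claim that the graded piece $\mathrm{gr}_w\Omega$ has homology only in degree $2\ell+2-w$.

By Lemma \ref{pieces}(1), for $s\geq 3$ the homology of $\Omega_s(B)$ lies in total degree
\[
2m-sj+2s-2=2\ell+2-(j-2)(s-2).
\]
This proves the claim for $w>0$. For $w=0$ it remains to consider the subcomplex of weight at most $2$. Filter it by width and apply Lemma \ref{pieces}(2). The roots with $j\leq\ell$ contribute to $E^1$ in total degree $2\ell+2$. Each root with $j>\ell$ contributes a copy of $\Q$ in total degree $\ell+j+1$. Under $d^1$ these copies, if there are any, form the augmented cochain complex of a skeleton of the simplex on $V$. Its cohomology sits at the largest width, where $j=\ell+1$ and the total degree is again $2\ell+2$. The claim follows.

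A differential in the spectral sequence of the filtration by $w$ lowers both $w$ and the total degree, so by the claim it vanishes. With Equation \ref{shift} and Lemma \ref{model} we obtain
\[
\rH_{2\ell-1-w}(\Delta^k_{n,k};\Q)\cong H_{2\ell+2-w}(\mathrm{gr}_w\Omega),
\]
and there is no other homology. The dimension of the right hand side is an Euler characteristic, which is given by parts (1) and (3) of Lemma \ref{pieces}. The extra terms in (3) add up to
\[
-\sum_{j=2}^k(-1)^{\ell+j}\binom{n}{k-j}=-(-1)^\ell\binom{n-1}{k-2}.
\]
This is the stated formula. The last assertion follows from Lemma \ref{positive}. \qed

\medskip
For $k=2$ we have $1-g_2=(1-x)e^x$, and so
\[
e^{-x}\sum_{s\geq 2}\frac{g_2^s}{s(s-1)}=e^{-x}-(1-x)^2+(1-x)\log(1-x).
\]
The formula therefore returns $(n-2)!$ in degree $2n-5$, as it must. For $k=3$ the first non-zero Betti numbers are as follows.
\begin{center}
\begin{tabular}{l|cccccc}
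$n$ & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
degree $2n-7$ & 3 & 11 & 45 & 204 & 1050 & 6670\\
degree $2n-8$ & -- & -- & -- & -- & -- & 280
\end{tabular}
\end{center}

\section{Component Sizes Revisited.}

We return to integer coefficients. The quotient $X_2/S_2$ in Lemma \ref{pieces} carries a double cover. When $\ell=5$ the class of this cover can be written down on the complexes $\Gamma_B$ independently of the root.

\begin{proof}[Proof of Theorem \ref{torsion}]
Let $\ell=5$. By Theorem \ref{main} the rational homology lies in degree $9$, so $\rH_8(\Delta^k_{n,k};\Z)\cong H_{10}(\op N)$ is finite. It suffices to find a mod $2$ cocycle on $\op N$ which is non-zero on an integral cycle of degree $10$.

\emph{The cocycle.} For edges $e,e'$ put $c(e,e')=1$ if $|e\cup e'|\geq k+3$, and $c(e,e')=0$ otherwise. Let $|B|\leq k-3$ and $e,e'\in H\in\Gamma_B$. If $e$ and $e'$ meet the same component of $H-B$ then $|e\cup e'|\leq|B|+5\leq k+2$. If not then $e\cap e'\subset B$, so $|e\cup e'|\geq k+3$. At most two components meet an edge, since each of them has at least $j\geq 3$ vertices and $3j>5+j$. Hence $c$ is a mod $2$ simplicial $1$-cocycle on $\Gamma_B$.

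Fix a set $T$ of $k-2$ vertices. Define a cochain $\psi$ of degree $10$ on $\op N$ by $\psi(\{e,e'\},B)=c(e,e')$ when $B\subset T$ has width $k-3$, and by zero on all other basis elements. It vanishes on the boundary of a pair of width $k-3$ because $c$ is a cocycle. It vanishes on the boundary of a pair of width $k-4$ because such a root lies in either no or two $(k-3)$-subsets of $T$. So $\psi$ is a cocycle.

\emph{The cycle.} Fix $B\subset T$ of width $k-3$ and name the vertices outside $B$ by $1,\dots,8$. Write $abc$ for the edge $B\cup\{a,b,c\}$. The sequence
\[
123,\quad 234,\quad 345,\quad 456,\quad 123
\]
is a loop $\gamma$ in $\Gamma_B$. Only its last step has $c=1$.

The loop bounds in every $\Gamma_{B\cup z}$. For $z\leq 6$ its four vertices span a simplex. For $z=7$ or $8$ it is coned off by the vertex $178$. Choose a bounding chain for each $z$. These chains have the largest width $k-2$, so their differentials in $\op N$ only delete edges. Adding them to $(\gamma,B)$ with suitable signs therefore gives an integral cycle of degree $10$, on which $\psi$ takes the value $1$.
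\end{proof}

\section{Outlook.}

We close with three questions which are not answered here.

{\bf I.} Theorem \ref{reduction} holds over $\Z$, but Equation \ref{formula} takes coinvariants of symmetric groups. Does every prime occur as torsion in the homology of some $\Delta^k_{n,k}$?

{\bf II.} All of our comparison maps commute with permutations of $V$, so Equation \ref{formula} also describes the homology as a representation of $S_n$. It would be interesting to have a combinatorial rule for its irreducible constituents.

{\bf III.} Lemma \ref{uncross} depends on edges being larger than separators. Its analog fails for $3$-connectivity of graphs, since every vertex of a long cycle is a minimal fragment. Can the defect be controlled for $i=k+1$, so as to extend the theorem of \cite{J} to hypergraphs?

\end{document}
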